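\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ba}{{\bs a}}\newcommand{\bb}{{\bs b}}
\newcommand{\bd}{{\bs d}}\newcommand{\be}{{\bs e}}
\newcommand{\bg}{{\bs g}}\newcommand{\bn}{{\bs n}}
\newcommand{\bp}{{\bs p}}\newcommand{\bt}{{\bs t}}
\newcommand{\bu}{{\bs u}}\newcommand{\bv}{{\bs v}}
\newcommand{\bx}{{\bs x}}\newcommand{\bE}{{\bs E}}
\newcommand{\bF}{{\bs F}}\newcommand{\bP}{{\bs P}}
\newcommand{\bQ}{{\bs Q}}\newcommand{\bZ}{{\bs Z}}
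\newcommand{\bxi}{{\bs\xi}}\newcommand{\bth}{{\bs\theta}}
\newcommand{\xhat}{\widehat{\bx}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}\newcommand{\rmi}{\mathrm{i}}
\newcommand{\di}{\partial}\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\RelDiff}{\mathtt{RelDiff}}

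\begin{document}

\title{Sharp error estimates for the asymptotic representation
  formula for scattering by thin tubular structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  To leading order, the electromagnetic field scattered by a thin
  penetrable tube is an integral over the center curve that involves
  two polarization tensors. Capdeboscq, Griesmaier, and Kn\"oller
  proved this formula for fixed material parameters and without a
  rate. We determine its error. For a tube of radius $\rho$ with an
  arbitrary measurable cross-section and possibly complex material
  parameters $\eps_r,\mu_r$, we bound the relative error by a multiple
  of $\rho\sqrt{\lambda\log\lambda}+|\eps_r\mu_r|\rho^2$, where
  $\lambda\geq2$ measures the contrast. For closed tubes with a
  centrally symmetric cross-section the first term improves to
  $\lambda\rho^2|\log\rho|$. For smooth curves and nondegenerate
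  cross-sections we prove that both bounds are sharp. If such a tube
  is thin compared with the interior wave length, then the formula is
  asymptotically correct if and only if
  $\lambda\rho^2|\log\rho|\to0$. Beyond this threshold we justify a
  different leading order term, which is obtained from an ordinary
  differential equation on the center curve.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2020): 35C20, (35Q61, 78A45)
  \\\noindent
  Short title: Error estimates for thin tubular scatterers}

\section{Introduction}
This work is concerned with the scattering of time-harmonic
electromagnetic waves by a thin penetrable tube in three-dimensional
free space. The tube is obtained by moving a cross-section of radius
at most $\rho$ along a center curve, possibly with a twist. When
$\rho$ is small, the scattered field can be approximated by a line
integral, which is much cheaper to evaluate than a solution of
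Maxwell's equations. Our aim is to find out how accurate this
approximation is, and for which materials it can be used.

A general representation formula for low volume perturbations of
electrostatic potentials was given in \cite{CapVog03}, and it was
carried over to Maxwell's equations in \cite{AlbCap18,Gri11}. The
polarization tensors in these formulas were identified for straight
cylinders in \cite{BCGF09}. Capdeboscq, Griesmaier, and Kn\"oller
\cite{CGK21} did so for curved and twisted tubes and obtained the line
integral that we study. Their result was extended to metallic wires
with complex permittivity in \cite{FGKR23} (see also \cite{Kno23}),
and an expansion for curved nanorods in a scalar model can be found in
\cite{DLZ20}. The remainder in \cite{CGK21} is $o(|D_\rho|)$ along a
subsequence, where $|D_\rho|$ is the volume of the tube and the
material is fixed. The computations in \cite[Sec.~6.1]{CGK21} suggest
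a relative error of order about $\rho^2$, and it is pointed out there
that the theory gives no rate. To our knowledge the true order has not
been determined since. Expansions that are uniform in the contrast are
known for the conductivity equation with diametrically small
inclusions \cite{NguVog09} and with thin planar strips
\cite{DapVog17}. The formula of \cite{CapVog03} has also been extended
to certain unbounded contrasts \cite{CapOng21}.

Our main result is a two-sided estimate of the error that is uniform
with respect to large contrasts. Let
$\lambda=2+\max\{|\eps_r-1|,|\mu_r-1|\}$. We show that the relative
error, in the worst case over incident plane waves, has the exact order
\[
  \rho\sqrt{\lambda\log\lambda}+|\eps_r\mu_r|\rho^2
  \qquad\text{and}\qquad
  \lambda\rho^2|\log\rho|+|\eps_r\mu_r|\rho^2
\]
for tubes with ends and for closed tubes with centrally symmetric
cross-section, respectively. The upper bounds hold for $C^{1,1}$
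curves and all measurable cross-sections, and they require no
subsequences. The lower bounds hold for every smooth curve if the
cross-section contains a disk of radius comparable to $\rho$ and the
contrast stays away from zero. For a fixed material the rates are
therefore $\rho$ and $\rho^2|\log\rho|$, and in neither case $\rho^2$.

We also describe what happens for larger contrasts. As long as
$|\eps_r\mu_r|\rho^2\to0$ and the area of the cross-section is
comparable to $\rho^2$, the formula of \cite{CGK21} holds precisely
when $\lambda\rho^2|\log\rho|\to0$. Past this threshold the tangential
component of the incident field has to be replaced by the solution of
a one-dimensional boundary value problem. This equation is not new. It
is the transmission line equation of thin wire theory, which goes back
to Pocklington (see \cite{Cla09} for an analysis of his model in
acoustics), and it has been derived for periodic arrays of straight
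wires in \cite{BouFel06,SchWie26}. We justify it for a single curved
tube, with a stability estimate and an error bound.

The proofs combine a volume integral equation with energy estimates
for the static corrector. As in \cite{BCGF09,CGK21} we compare this
corrector with a truncated two-dimensional one. The optimal rate comes
from a conical truncation at the ends of the tube, and from the
classical fact that an energy is accurate to second order in the trial
function. The logarithmic test functions used for large contrasts are
familiar from \cite{CioMur97}.

Section~\ref{sec:setting} introduces the scattering problem, and
Section~\ref{sec:formula} states the error estimates. In
Section~\ref{sec:tensor} we prove a quantitative characterization of
the polarization tensor, from which the error estimates are derived in
Section~\ref{sec:accuracy}. Section~\ref{sec:large} deals with
contrasts beyond the threshold. Some elementary estimates are
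collected in the appendix.

\section{Scattering by open and closed thin tubes}
\label{sec:setting}
For an \emph{open tube} let $I=(-\ell,\ell)$ and
$I_*=(-\ell_*,\ell_*)$ with $\ell<\ell_*$, and put $d(s):=\ell-|s|$.
For a \emph{closed tube} let $I=I_*=\R/2\ell\mathbb{Z}$ and $d:=1$.
Let $\bp:\ol{I_*}\to B_R(0)\subseteq\R^3$ be an injective
parametrization by arc length, and suppose that $\bt=\bp'$ is part of
a Lipschitz continuous, positively oriented orthonormal frame
$(\bt,\bn,\bb)$. We write $B'_a\subseteq\R^2$ for the disk of radius
$a$ around zero. For a fixed, sufficiently small $r<1$ the map
\[
  X(s,y) := \bp(s)+y_1\bn(s)+y_2\bb(s) \,, \qquad
  z=(s,y)\in I_*\times B'_r \,,
\]
is bi-Lipschitz onto a set $\Omega\Subset B_R(0)$. Functions on
$\Omega$ are identified with functions of $z$. With $\nabla'$ denoting
the gradient in $y$, we have (see Appendix~\ref{app:coords})
\begin{equation}
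  \label{eq:coords}
  \dd\bx = J\dd z \,,\quad J = 1-\kappa(s)\cdot y \,,\qquad
  \nabla\varphi = J^{-1}(\cD\varphi)\,\bt+[\bn,\bb]\nabla'\varphi \,,\quad
  \cD := \di_s-\tau(s)(y_1\di_2-y_2\di_1) \,,
\end{equation}
where $\kappa$ and $\tau$ are bounded and $1/2\leq J\leq3/2$. Given
$0<\rho<r/4$ and a measurable \emph{cross-section}
$D'\subseteq B'_\rho$ of area $A:=|D'|>0$, the scattering object is
$D=D_\rho:=X(I\times D')$, and its \emph{center curve} is
$K:=\bp(\ol I)$. We call $D$ a \emph{symmetric loop} if it is closed
and $D'=-D'$.

\begin{remark}
  The tubes of \cite{CGK21} are obtained by taking for $(\bn,\bb)$ the
  normal and binormal of a $C^3$ curve, rotated by the twist angle.
  \hfill$\lozenge$
\end{remark}

The relative permittivity $\eps_r$ and the relative permeability
$\mu_r$ of $D$ are complex constants. We fix $c_0\in(0,1)$ and assume
throughout that
\begin{equation}
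  \label{eq:sector}
  |\gamma_r|\geq c_0 \quad\text{and}\quad |\arg\gamma_r|\leq\pi-c_0 \,,
  \qquad \gamma\in\{\eps,\mu\} \,.
\end{equation}
Any two values in $\C\setminus(-\infty,0]$ are admissible for some
$c_0$, and there is no upper bound on $|\gamma_r|$. We put
$q_\gamma:=\gamma_r-1$, $\gamma_\rho:=1+q_\gamma\chi_D$, and
$\gamma'_\rho:=1+q_\gamma\chi_{D'}$.

The constants in $\lesssim$, $\gtrsim$, $\approx$, and $\cO(\cdot)$,
and all smallness thresholds, depend only on the wave number $k>0$, on
$R$, on the curve with its frame, and on the constants $c_0,c_1$ in
the hypotheses. They never depend on $\rho$, $D'$, $\eps_r$, or
$\mu_r$. The dot product and
$\la\bu,\bv\ra:=\int\bu\cdot\bv\dd\bx$ are bilinear, $\|\cdot\|$ is
the $L^2$-norm or the associated operator norm, and fields on $D$ are
extended by zero. Multiplying by $e^{-\rmi\arg(\gamma_r)/2}$ and taking
real parts, we see from \eqref{eq:sector} that
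\begin{equation}
  \label{eq:coercive}
  |a+\gamma_rb|\gtrsim a+|\gamma_r|b \quad\text{for } a,b\geq0 \,,
  \qquad\text{and also}\qquad |\gamma_r|\approx1+|q_\gamma| \,.
\end{equation}

We work with the pair $U=(\bE,\bF)$, where
$\bF:=\rmi\sqrt{\mu_0/\eps_0}\,\bs H$ is the rescaled magnetic field.
Maxwell's equations then take the symmetric form
\begin{equation}
  \label{eq:maxwell}
  \curl\bE = k\mu_\rho\bF \,,\qquad \curl\bF = k\eps_\rho\bE
  \qquad\text{in }\R^3 \,.
\end{equation}
An \emph{incident field} $U^i=(\bE^i,\bF^i)$ is an entire solution for
$\eps_\rho=\mu_\rho=1$. Interior regularity gives
$\|U^i\|_{C^2}\lesssim\|\bE^i\|_{L^2(B_R(0))}$, where $C^m$-norms of
fields are taken over $\Omega$. The \emph{scattering problem} asks for
a solution $U\in L^2_{\rm loc}(\R^3)^6$ of \eqref{eq:maxwell} such
that $(\bE^s,\bF^s):=U-U^i$ satisfies the Silver--M\"uller radiation
condition. The \emph{far field pattern} is defined by
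$\bE^s(\bx)=\Phi_k(\bx)(\bE^\infty(\xhat)+o(1))$ as $|\bx|\to\infty$,
where $\Phi_k(\bx):=e^{\rmi k|\bx|}/(4\pi|\bx|)$ and
$\xhat:=\bx/|\bx|$.

Next we recall the volume integral formulation (cf.\ \cite{Kir07}).
For a compactly supported distribution $\cP=(\bP,\bQ)$, the unique
radiating solution of
\begin{equation}
  \label{eq:sources}
  \curl\bE=k(\bF+\bQ) \,,\qquad \curl\bF=k(\bE+\bP)
\end{equation}
is given by
\begin{equation}
  \label{eq:radiated}
  \bE=(k^2+\nabla\div)\Phi_k*\bP+k\curl\Phi_k*\bQ \,,
\end{equation}
and by the same expression for $\bF$ with $\bP$ and $\bQ$ exchanged.
The operator $\Pi:=-\nabla\div\Phi_0*$ is the orthogonal projection of
$L^2(\R^3)^3$ onto $\nabla\dot H^1$, where
$\dot H^1\subseteq L^6(\R^3)$ is the completion of $C_c^\infty(\R^3)$
in the norm $\|\nabla\varphi\|$. On $L^2(D)^3$ we define
\[
  \sS:=(k^2+\nabla\div)\Phi_k*{}+\Pi \,,\qquad
  \sT:=k\curl\Phi_k* \,,\qquad \sT_0:=k\curl\Phi_0* \,.
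\]
These operators are symmetric with respect to $\la\cdot,\cdot\ra$ and
have weakly singular kernels. Appendix~\ref{app:est} shows that
\begin{equation}
  \label{eq:ST}
  \|\sS\|\lesssim\rho^2\cL \,,\qquad
  \|\sT\|\lesssim A^{1/2}\lesssim\rho \,,\qquad
  \|\sT-\sT_0\|\lesssim\rho^2 \,,\qquad\text{where }
  \cL:=\frac{|\log\rho|}{2\pi} \,.
\end{equation}
For $\bu\in L^2(D)^3$ the \emph{corrector potential}
$W_\bu\in\dot H^1$ is the solution of
\begin{equation}
  \label{eq:W}
  \int_{\R^3}\gamma_\rho\nabla W_\bu\cdot\nabla\varphi\dd\bx
  = -q_\gamma\la\bu,\nabla\varphi\ra
  \qquad\text{for all }\varphi\in\dot H^1 \,.
\end{equation}
By \eqref{eq:coercive} this problem is uniformly coercive with respect
to $\|\bg\|_\gamma^2:=\int|\gamma_\rho||\bg|^2\dd\bx$. Hence
$\|\nabla W_\bu\|_\gamma\lesssim|q_\gamma||\gamma_r|^{-1/2}\|\bu\|$,
and
\[
  \sR_\gamma\bu:=q_\gamma(\bu+\nabla W_\bu)|_D
\]
defines a symmetric operator with $\|\sR_\gamma\|\lesssim|q_\gamma|$.
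Moreover, $\bP=\sR_\gamma\bu$ if and only if
$\bP=q_\gamma(\bu-\Pi\bP)$ in $D$. Applying \eqref{eq:coercive} with
$a=\|\bP-\Pi\bP\|^2$ and $b=\|\Pi\bP\|^2$ gives
\begin{equation}
  \label{eq:coerciveP}
  \bigl|\|\bP\|^2+q_\gamma\|\Pi\bP\|^2\bigr|
  \gtrsim \|\bP\|^2+|q_\gamma|\|\Pi\bP\|^2 \,.
\end{equation}

The scattered field solves \eqref{eq:sources} with
$\cP=\chi_D(q_\eps\bE,q_\mu\bF)$. The scattering problem is therefore
equivalent to the equation
\begin{equation}
  \label{eq:LS}
  \cP=\cR(U^i+\cK\cP) \quad\text{in } L^2(D)^6 \,,\qquad
  \cR:=\begin{bmatrix}\sR_\eps&0\\0&\sR_\mu\end{bmatrix} ,\quad
  \cK:=\begin{bmatrix}\sS&\sT\\\sT&\sS\end{bmatrix} .
\end{equation}
Since $\cK$ is compact, uniqueness implies existence. In that case
\[
  \cB(U,V):=\la(1-\cR\cK)^{-1}\cR U,V\ra
\]
is a symmetric bilinear form on $L^2(D)^6$. For $\bth\in S^2$ and
$\ba\in\C^3$ with $\ba\cdot\bth=0$, let
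$U_{\bth,\ba}(\bx):=(\ba,\rmi\bth\times\ba)e^{\rmi k\bth\cdot\bx}$ be
the corresponding plane wave. From \eqref{eq:radiated} we read off that
\begin{equation}
  \label{eq:observe}
  E^s_j(\bx)=\cB(U^i,V_{\bx,j}) \quad\text{for } |\bx|\geq R \,,\qquad
  \ba\cdot\bE^\infty(\xhat)=k^2\cB(U^i,U_{-\xhat,\ba})
  \quad\text{for } \ba\cdot\xhat=0 \,,
\end{equation}
where $V_{\bx,j}$ is a row of the kernel in \eqref{eq:radiated} and
satisfies $\|V_{\bx,j}\|_{C^2}\lesssim|\bx|^{-1}$.

\section{The asymptotic perturbation formula and its error}
\label{sec:formula}
Let $\be_1,\be_2$ be the standard basis of $\R^2$. For $j=1,2$ let
$w_j$ be the solution of
\begin{equation}
  \label{eq:cell}
  \div'\bigl(\gamma'_\rho\nabla'w_j+q_\gamma\chi_{D'}\be_j\bigr)=0
  \quad\text{in }\R^2 \,,\qquad \nabla'w_j\in L^2(\R^2)^2 \,,\qquad
  w_j(y)\to0 \text{ as } |y|\to\infty \,.
\end{equation}
The Lax--Milgram lemma determines $w_j$ up to a constant, and the last
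condition fixes the constant. The \emph{polarization tensors} of the
cross-section and of the tube are
\[
  m^\gamma_{ij}:=\delta_{ij}+\frac1A\int_{D'}\di_iw_j\dd y \,,\qquad
  \M^\gamma(s):=\bt\bt^\top+[\bn,\bb]\,m^\gamma\,[\bn,\bb]^\top \,.
\]
With the dyadic Green's function
$\G(\bx,\bx'):=(\I_3+k^{-2}\nabla_\bx^2)\Phi_k(\bx-\bx')$, the leading
order term from \cite{CGK21} reads
\begin{equation}
  \label{eq:leading}
  \widetilde\bE^s(\bx):=A\int_I\Bigl(
  q_\mu\curl_\bx\G(\bx,\bp)\,\M^\mu\curl\bE^i(\bp)
  +k^2q_\eps\G(\bx,\bp)\,\M^\eps\bE^i(\bp)\Bigr)\dd s \,.
\end{equation}
Its far field pattern is denoted by $\widetilde\bE^\infty$. To
describe the error we introduce
\[
  q_*:=\max\{|q_\eps|,|q_\mu|\} \,,\quad \lambda:=2+q_* \,,\quad
  h:=\rho\sqrt{\lambda\log\lambda} \,,\quad
  \sigma:=\rho\,|\eps_r\mu_r|^{1/2} \,,
\]
and
\[
  \delta:=\eta+\sigma^2 \,,\qquad
  \eta:=\begin{cases}
    \lambda\rho^2|\log\rho| &\text{if $D$ is a symmetric loop},\\
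    h &\text{otherwise}.
  \end{cases}
\]
We have $\rho\leq h$ and $|\log\rho|\leq|\log h|+\log\lambda$, so that
$\lambda\rho^2\cL\lesssim h^2|\log h|$ when $h\leq1/2$. Together with
\eqref{eq:coercive} this shows that, for small $\eta$,
\begin{equation}
  \label{eq:scales}
  \lambda\rho^2\cL\lesssim\eta \qquad\text{and}\qquad
  \sigma^2\approx\rho^2\bigl(\lambda+|q_\eps q_\mu|\bigr) \,.
\end{equation}

\begin{theorem}
  \label{thm:upper}
  There are $\delta_0,C>0$, depending only on $k$, $R$, $c_0$, and the
  curve with its frame, with the following property. Let
  $D'\subseteq B'_\rho$ be measurable, let $\eps_r,\mu_r$ satisfy
  \eqref{eq:sector}, and suppose that $\delta\leq\delta_0$. Then the
  scattering problem is uniquely solvable, and for every incident
  field, all $|\bx|\geq R$, and all $\xhat\in S^2$,
  \[
    |\bx|\,\bigl|\bE^s(\bx)-\widetilde\bE^s(\bx)\bigr|
    +\bigl|\bE^\infty(\xhat)-\widetilde\bE^\infty(\xhat)\bigr|
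    \,\leq\, C\,q_*A\,\delta\,\|\bE^i\|_{L^2(B_R(0))} \,.
  \]
\end{theorem}

The factor $q_*A$ is the size of the leading order term, and thus
$\delta$ bounds the relative error. The next theorem says that this
bound cannot be improved. We put
\begin{equation}
  \label{eq:RelDiff}
  \RelDiff:=
  \frac{\sup\|\bE^\infty-\widetilde\bE^\infty\|_{L^2(S^2)}}
  {\sup\|\widetilde\bE^\infty\|_{L^2(S^2)}} \,,
\end{equation}
where both suprema run over the incident plane waves $U_{\bth,\ba}$
with $|\ba|=1$.

\begin{theorem}
  \label{thm:lower}
  Let $\bp$ be of class $C^\infty$, and let $c_1>0$. Suppose that $D$
  is an open tube or a symmetric loop, that $D'$ contains a disk of
  radius $c_1\rho$, and that $q_*\geq c_1$. If $\delta$ is
  sufficiently small, then
  \[
    \RelDiff\,\approx\,\delta \,.
  \]
\end{theorem}

Both theorems are proved in Section~\ref{sec:accuracy}. The proofs
show where the three terms come from. The term $h$ is the length of a
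boundary layer at the ends of the tube, $\lambda\rho^2|\log\rho|$ is
due to the interaction of nearby cross-sections, and $\sigma^2$ is due
to the coupling of $\bE$ and $\bF$ within a cross-section.

\begin{remark}
  For a fixed material, Theorem~\ref{thm:upper} replaces the remainder
  $o(|D_\rho|)$ of \cite[Thms.~3.1 and 4.1]{CGK21} by
  $\cO(\rho|D_\rho|)$, and by $\cO(\rho^2|\log\rho||D_\rho|)$ for
  symmetric loops. Subsequences are not needed because $m^\gamma$ is
  computed from the actual cross-section. If $D'=\rho B'$ with a fixed
  set $B'$, then $m^\gamma$ does not depend on $\rho$. The prefactor
  used in \cite{CGK21} is $|D|/(2\ell)=A(1+\cO(\rho))$, which equals
  $A$ when $D'=-D'$.

  For the examples in \cite[Sec.~6]{CGK21}, Theorem~\ref{thm:lower}
  gives $\RelDiff\approx\rho^2|\log\rho|$ for the torus and
  $\RelDiff\approx\rho$ for the two open tubes. This concerns the
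  limit $\rho\to0$, whereas the slope $2$ was observed for one
  incident wave and $0.03\leq\rho\leq0.2$.\hfill$\lozenge$
\end{remark}

\section{A quantitative characterization of the polarization tensor}
\label{sec:tensor}
In this section we fix $\gamma\in\{\eps,\mu\}$, abbreviate
$q:=q_\gamma$ and $N:=(|q|A)^{1/2}$, and assume that $\eta$ is small.
A function $\bu=u_0\bt+u_1\bn+u_2\bb\in H^1(I)^3$ is regarded as a
field on $D$ that does not depend on $y$. We associate with it
\begin{equation}
  \label{eq:Pu}
  \bu_\perp:=(u_1,u_2)^\top \,,\qquad
  w_\bu(s,y):=u_1(s)w_1(y)+u_2(s)w_2(y) \,,\qquad
  \bP^\gamma_\bu:=q\bigl(\bu+[\bn,\bb]\nabla'w_\bu\bigr)\big|_D \,.
\end{equation}

\begin{theorem}
  \label{thm:tensor}
  Let $\bu,\bv\in H^1(I)^3$ have norm at most one. Then
  \begin{enumerate}
  \item[(a)] $\displaystyle
    \|\sR_\gamma\bu-\bP^\gamma_\bu\|\lesssim|q|A^{1/2}\eta^{1/2}$,
  \item[(b)] $\displaystyle
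    \Bigl|\la\sR_\gamma\bu,\bv\ra
    -qA\int_I\bv\cdot\M^\gamma\bu\dd s\Bigr|\lesssim|q|A\,\eta$.
  \end{enumerate}
\end{theorem}

Part (b) is \cite[Thm.~4.1]{CGK21} with a rate (see
Remark~\ref{rem:compare}). The proof rests on an approximation of the
corrector potential, which we prepare with two lemmas.

\begin{lemma}
  \label{lmm:cell}
  The solutions of \eqref{eq:cell} satisfy
  \begin{subequations}
    \begin{gather}
      \int_{\R^2}|\gamma'_\rho||\nabla'w_j|^2\dd y\lesssim N^2 \,,\qquad
      \|w_j\|_{L^2(B'_{2\rho})}\lesssim\rho N \,,\label{eq:cella}\\
      |w_j(y)|+|y||\nabla'w_j(y)|\lesssim\rho N/|y|
      \qquad\text{for }|y|\geq2\rho \,,\label{eq:cellb}\\
      \|\be_j+\nabla'w_j\|_{L^2(D')}\lesssim\rho\,|\gamma_r|^{-1/2} \,,
      \label{eq:cellc}\\
      qA\,m^\gamma_{ij}
      =q\int_{D'}(\be_i+\nabla'w_i)\cdot(\be_j+\nabla'w_j)\dd y
      +\int_{\R^2}\nabla'w_i\cdot\nabla'w_j\dd y \,.\label{eq:celld}
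    \end{gather}
  \end{subequations}
  In particular $\|\nabla'w_j\|_{L^2(D')}\lesssim A^{1/2}$ and
  $|\M^\gamma|\lesssim1$. If $D'=-D'$, then $w_j$ is odd.
\end{lemma}

\begin{proof}
  Testing \eqref{eq:cell} with $\ol{w_j}$ and using
  \eqref{eq:coercive} gives the first estimate, and testing with $w_i$
  gives \eqref{eq:celld}. For $|y|>\rho$ the function $w_j$ is
  harmonic with finite energy. In polar coordinates it is therefore
  $\sum_{n\neq0}a_n(\rho/|y|)^{|n|}e^{\rmi n\alpha}$ with
  $\sum|n||a_n|^2\lesssim N^2$, which implies \eqref{eq:cellb}. Since
  $w_j$ has mean zero on $\di B'_{2\rho}$, Poincar\'e's inequality
  completes \eqref{eq:cella}.

  Let $\psi$ be supported in $B'_{2\rho}$, with $\psi=y_j$ in
  $B'_\rho$ and $|\nabla'\psi|\lesssim1$. Then
  $\div'(\gamma'_\rho\nabla'(w_j+\psi))=\Delta'\psi$, and hence
  $\int|\gamma'_\rho||\nabla'(w_j+\psi)|^2\dd y\lesssim\rho^2$. This
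  contains \eqref{eq:cellc}. Oddness follows from uniqueness.
\end{proof}

\begin{lemma}
  \label{lmm:tangential}
  Let $\|f\|_{H^1(I)}\leq1$ and $\varphi\in\dot H^1$. Then
  $|q\int_Df\,\bt\cdot\nabla\varphi\dd\bx|
  \lesssim N\eta^{1/2}\|\nabla\varphi\|_\gamma$.
  If the tube is closed or $f(\pm\ell)=0$, then
  \begin{equation}
    \label{eq:tangential}
    \Bigl|\int_Df\,\bt\cdot\nabla\varphi\dd\bx\Bigr|
    \lesssim (A\rho^2\cL)^{1/2}\|\nabla\varphi\| \,.
  \end{equation}
\end{lemma}

\begin{proof}
  If the tube is closed or $f(\pm\ell)=0$, then \eqref{eq:coords} and
  an integration by parts give
  \begin{equation}
    \label{eq:parts}
    \int_Df\,\bt\cdot\nabla\varphi\dd\bx
    =-\int_{I\times D'}f'\varphi\dd z
    +\cO\bigl(\rho A^{1/2}\|f\|\|\nabla\varphi\|\bigr) \,.
  \end{equation}
  The trace inequality \eqref{eq:trace} yields \eqref{eq:tangential},
  and by \eqref{eq:scales} also the first claim in this case.

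  For an open tube and general $f$ let $g:=\min\{1,d/h\}$. The
  function $f(1-g)$ is bounded and supported in $\{d\leq h\}$, so it
  contributes
  $\cO(|q|(Ah)^{1/2}\|\nabla\varphi\|_{L^2(D)})
  =\cO(Nh^{1/2}\|\nabla\varphi\|_\gamma)$.
  To $fg$ we apply \eqref{eq:parts}. The only new term contains $fg'$,
  which has norm $\cO(h^{-1/2})$ and is supported in two intervals of
  length $h$. Using \eqref{eq:trace} on these intervals and
  $\log(2+h/\rho)\lesssim\log\lambda$, we obtain
  \[
    \Bigl|q\int_{I\times D'}fg'\varphi\dd z\Bigr|
    \lesssim N\Bigl(\frac{|q|\rho^2\log\lambda}{h}\Bigr)^{1/2}
    \|\nabla\varphi\|
    \lesssim Nh^{1/2}\|\nabla\varphi\|_\gamma \,.\qedhere
  \]
\end{proof}

Let $\cC:=I\times B'_r$. We fix a cut-off function
$\zeta_0\in C_c^\infty(B'_r)$ with $\zeta_0=1$ on $B'_{r/2}$, and set
\[
  \zeta(s,y):=\zeta_0(y)\min\Bigl\{1,\frac{d(s)}{h+|y|}\Bigr\}
  \quad\text{for open tubes},\qquad
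  \zeta(s,y):=\zeta_0(y)\quad\text{for closed tubes}.
\]
The function $\phi_\bu:=\zeta w_\bu$, extended by zero outside
$X(\cC)$, belongs to $\dot H^1$. We also extend
$\bg_\bu:=[\bn,\bb]\nabla'w_\bu$ by zero outside $X(\cC)$.

\begin{proposition}
  \label{pro:corrector}
  If $\|\bu\|_{H^1(I)}\leq1$, then
  $\|\nabla\phi_\bu-\bg_\bu\|_\gamma
  +\|\nabla W_\bu-\nabla\phi_\bu\|_\gamma\lesssim N\eta^{1/2}$.
\end{proposition}

\begin{proof}
  Let $w:=(w_1,w_2)$. Lemma~\ref{lmm:cell} and \eqref{eq:scales} give
  \begin{equation}
    \label{eq:bulk}
    \int_{B'_r}|\gamma'_\rho|\bigl(|w|^2+|y|^2|\nabla'w|^2\bigr)\dd y
    \lesssim N^2\rho^2(\lambda+\cL)\lesssim N^2\eta \,.
  \end{equation}
  On the set $\cC_1:=\{z\in\cC \mid \zeta(z)\neq1\}$ we claim that
  \begin{equation}
    \label{eq:ends}
    \int_{\cC_1}\Bigl(|q|\chi_{D'}+|\gamma'_\rho|
    \bigl(|\nabla'w|^2+|w|^2|\nabla_z\zeta|^2\bigr)\Bigr)\dd z
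    \lesssim N^2\eta \,.
  \end{equation}
  The part where $|y|\geq r/2$ contributes $\cO(\rho^2N^2)$ by
  \eqref{eq:cellb}. The remaining part is present only for open tubes.
  There $d(s)<h+|y|$ and $|\nabla_z\zeta|\leq2/(h+|y|)$. We integrate
  in $s$ and use \eqref{eq:cella}--\eqref{eq:cellb} to bound this part
  by a multiple of
  \[
    N^2h+\int_{\R^2}|\gamma'_\rho|\Bigl((h+|y|)|\nabla'w|^2
    +\frac{|w|^2}{h+|y|}\Bigr)\dd y
    \lesssim N^2\Bigl(h+\rho+\frac{\lambda\rho^2}{h}\Bigr)
    \lesssim N^2h \,.
  \]
  This proves \eqref{eq:ends}. Since $\bu$ is bounded and
  \[
    \nabla\phi_\bu-\bg_\bu
    =J^{-1}\zeta\,(\cD w_\bu)\,\bt+(\zeta-1)\bg_\bu+w_\bu\nabla\zeta \,,
  \]
  the first estimate follows from \eqref{eq:bulk} and \eqref{eq:ends}.

  By \eqref{eq:cell} the field
  $\bd:=\gamma'_\rho\nabla'w_\bu+q\chi_{D'}\bu_\perp$ satisfies
  $\div'\bd=0$ for each $s$. For $\varphi\in C_c^\infty(\R^3)$ we get
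  from \eqref{eq:W} and \eqref{eq:coords} that
  \begin{multline*}
    \int\gamma_\rho\nabla(\phi_\bu-W_\bu)\cdot\nabla\varphi\dd\bx
    =\int\gamma_\rho(\nabla\phi_\bu-\bg_\bu)\cdot\nabla\varphi\dd\bx
    +q\int_Du_0\,\bt\cdot\nabla\varphi\dd\bx\\
    +\int_\cC(J-\zeta_0)\,\bd\cdot\nabla'\varphi\dd z
    -\int_\cC\varphi\,\bd\cdot\nabla'\zeta_0\dd z \,.
  \end{multline*}
  Each of the four terms is
  $\cO(N\eta^{1/2}\|\nabla\varphi\|_\gamma)$. For the first this has
  just been shown, and for the second it is
  Lemma~\ref{lmm:tangential}. For the third we use
  $|J-\zeta_0|\lesssim|y|$ and
  $\int_\cC|y|^2|\bd|^2/|\gamma'_\rho|\dd z\lesssim N^2\eta$, which
  follows from \eqref{eq:bulk}. In the fourth, $|\bd|\lesssim\rho N$
  on the support of $\nabla'\zeta_0$, and
  $\|\varphi\|_{L^2(\Omega)}\lesssim\|\nabla\varphi\|$ by Sobolev's
  inequality. By density we may take $\varphi=\ol{\phi_\bu-W_\bu}$,
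  and \eqref{eq:coercive} gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
  In $D$ we have
  $\sR_\gamma\bu-\bP^\gamma_\bu=q(\nabla W_\bu-\bg_\bu)$. By
  Proposition~\ref{pro:corrector} its norm is
  $\cO(|q||\gamma_r|^{-1/2}N\eta^{1/2})$, which proves (a).

  For (b) we consider
  \[
    \cJ(\varphi,\psi):=q\int_D(\bu+\nabla\varphi)\cdot
    (\bv+\nabla\psi)\dd\bx+\la\nabla\varphi,\nabla\psi\ra \,.
  \]
  Equation \eqref{eq:W} shows that
  $\cJ(W_\bu+\varphi,W_\bv+\psi)=\la\sR_\gamma\bu,\bv\ra
  +\int\gamma_\rho\nabla\varphi\cdot\nabla\psi\dd\bx$. Hence
  Proposition~\ref{pro:corrector} gives
  $\la\sR_\gamma\bu,\bv\ra=\cJ(\phi_\bu,\phi_\bv)+\cO(N^2\eta)$.
  Separating tangential and normal components, we write
  $\cJ(\phi_\bu,\phi_\bv)=\cJ_1+\cJ_2+\cJ_3+\cJ_4$ with
  \begin{gather*}
    \cJ_1=q\int_{I\times D'}u_0v_0J\dd z \,,\quad
    \cJ_2=q\int_{I\times D'}(u_0\cD\phi_\bv+v_0\cD\phi_\bu)\dd z \,,\quad
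    \cJ_3=\int_\cC\frac{\gamma'_\rho}{J}\cD\phi_\bu\,\cD\phi_\bv\dd z \,,\\
    \cJ_4=\int_\cC\Bigl(q\chi_{D'}(\bu_\perp+\nabla'\phi_\bu)\cdot
    (\bv_\perp+\nabla'\phi_\bv)
    +\nabla'\phi_\bu\cdot\nabla'\phi_\bv\Bigr)J\dd z \,.
  \end{gather*}
  Since $\bt\cdot\bg_\bu=\bt\cdot\bg_\bv=0$,
  Proposition~\ref{pro:corrector} implies $\cJ_3=\cO(N^2\eta)$.

  For a symmetric loop $\cJ_2=0$, because on $I\times D'$ the
  functions $\cD\phi_\bu=\cD w_\bu$ and $\cD\phi_\bv$ are odd in $y$.
  In the other cases we use $\int_I|\nabla_z\zeta|\dd s\lesssim1$ and
  \eqref{eq:cella} to find
  \[
    |\cJ_2|\lesssim|q|\int_{D'}\bigl(|w|+\rho|\nabla'w|\bigr)\dd y
    \lesssim|q|A^{1/2}\rho N=N^2\rho|q|^{1/2}\lesssim N^2h \,.
  \]

  In $\cJ_4$ we replace $\phi_\bu,\phi_\bv$ by $w_\bu,w_\bv$. This
  changes the integrand only on $\cC_1$, and by \eqref{eq:ends} it
  costs $\cO(N^2\eta)$. Then we replace $J$ by $1$ in $\cJ_1$ and
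  $\cJ_4$. For a symmetric loop this has no effect, since $J-1$ is odd
  and the other factors are even in $y$. In the other cases it costs
  $\cO(\rho N^2)$ by \eqref{eq:cella}--\eqref{eq:cellb}, and
  $\rho\leq\eta$. Finally, extending the integration from $B'_r$ to
  $\R^2$ costs $\cO(\rho^2N^2)$. By \eqref{eq:celld}, what remains of
  $\cJ_1+\cJ_4$ is
  $qA\int_I(u_0v_0+\bv_\perp\cdot m^\gamma\bu_\perp)\dd s
  =qA\int_I\bv\cdot\M^\gamma\bu\dd s$.
\end{proof}

\begin{remark}
  \label{rem:compare}
  In \cite{CGK21} the correctors satisfy Dirichlet conditions on
  $\di B_R(0)$ and $\di B'_r$. The proof above is unchanged if
  $\dot H^1$ is replaced by $H^1_0(B_R(0))$, because $\phi_\bu$
  belongs to this space. By C\'ea's lemma, applied with $\zeta_0w_j$,
  the Dirichlet condition on $\di B'_r$ changes $m^\gamma$ by
  $\cO(\rho)$. Taking $\bv=\psi\bu$ with smooth $\psi$ in (b),
  dividing by $qA$, and letting $\rho\to0$, we thus recover
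  \cite[Thm.~4.1]{CGK21}.\hfill$\lozenge$
\end{remark}

\section{The accuracy of the asymptotic perturbation formula}
\label{sec:accuracy}
For pairs $u=(\bu_\eps,\bu_\mu)$ and $v=(\bv_\eps,\bv_\mu)$ in
$H^1(I)^6$ we define
\[
  \cB_0(u,v):=A\sum_{\gamma\in\{\eps,\mu\}}q_\gamma
  \int_I\bv_\gamma\cdot\M^\gamma\bu_\gamma\dd s \,,\qquad
  \cP_u:=\bigl(\bP^\eps_{\bu_\eps},\bP^\mu_{\bu_\mu}\bigr) \,.
\]
Lemma~\ref{lmm:cell} gives
$\|\cP_u\|\lesssim q_*A^{1/2}\|u\|_{L^2(I)}$. The fields
$\widetilde\bE^s$ and $\widetilde\bE^\infty$ satisfy
\eqref{eq:observe} with $\cB(U,V)$ replaced by
$\cB_0(U\circ\bp,V\circ\bp)$. We therefore have to compare these two
forms.

\subsection{The upper bound}
For $U\in C^2(\Omega)^6$ let
$U_1(s,y):=y_1(\di_\bn U)(\bp(s))+y_2(\di_\bb U)(\bp(s))$ be the
linear term of its Taylor expansion in $y$.

\begin{proposition}
  \label{pro:forms}
  If $\delta$ is sufficiently small, then \eqref{eq:LS} is uniquely
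  solvable and
  \begin{equation}
    \label{eq:forma}
    |\cB(u,v)-\cB_0(u,v)|\lesssim q_*A\delta\,\|u\|_{H^1(I)}\|v\|_{H^1(I)}
    \qquad\text{for } u,v\in H^1(I)^6 \,.
  \end{equation}
  For $U,V\in C^2(\Omega)^6$ with $u=U\circ\bp$ and $v=V\circ\bp$,
  \begin{equation}
    \label{eq:formb}
    \cB(U,V)=\cB(u,v)+\la U_1,\cP_v\ra+\la V_1,\cP_u\ra
    +\cO\bigl(q_*A\rho\,\delta^{1/2}\|U\|_{C^2}\|V\|_{C^2}\bigr) \,.
  \end{equation}
  For a symmetric loop the two middle terms can be omitted.
\end{proposition}

\begin{proof}
  Let $\Xi:=\operatorname{diag}(|q_\eps|^{1/2},|q_\mu|^{1/2})$. Then
  $\cR=\Xi\cR_1\Xi$ with $\|\cR_1\|\lesssim1$, and by \eqref{eq:ST}
  and \eqref{eq:scales},
  $\|\Xi\cK\Xi\|\lesssim\lambda\rho^2\cL+\sigma\lesssim\delta^{1/2}$.
  For small $\delta$ the Neumann series of $\cR\cK$ therefore
  converges, and
  \begin{equation}
    \label{eq:neumann}
    \cB(U,V)=\sum_{n\geq0}\la(\cR\cK)^n\cR U,V\ra \,,\qquad
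    \|(\cR\cK)^n\cR\|\leq Cq_*(C\delta^{1/2})^n \,.
  \end{equation}

  To prove \eqref{eq:forma}, let $u$ and $v$ have norm one in
  $H^1(I)$. Their norms in $L^2(D)$ are then $\cO(A^{1/2})$. The terms
  with $n\geq2$ sum to $\cO(q_*A\delta)$, and the term with $n=0$ is
  $\cB_0(u,v)+\cO(q_*A\eta)$ by Theorem~\ref{thm:tensor}(b). In the
  term with $n=1$ the operator $\sS$ contributes
  $\cO(q_*^2A\rho^2\cL)=\cO(q_*A\eta)$. We are left with two
  expressions of the form $\la\sT\sR_\eps\bu,\sR_\mu\bv\ra$. By
  Theorem~\ref{thm:tensor}(a), such an expression differs from
  $\la\sT\bP^\eps_\bu,\bP^\mu_\bv\ra$ by
  \[
    \cO\bigl(|q_\eps q_\mu|A\rho\,\eta^{1/2}\bigr)
    =\cO\bigl(q_*A\sigma\eta^{1/2}\bigr)=\cO(q_*A\delta) \,.
  \]
  It remains to show that
  \begin{equation}
    \label{eq:cross}
    |\la\sT\bP^\eps_\bu,\bP^\mu_\bv\ra|\lesssim q_*A\eta \,.
  \end{equation}

  Suppose first that $D$ is not a symmetric loop. By \eqref{eq:cellc}
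  the normal parts of $\bP^\eps_\bu$ and $\bP^\mu_\bv$ have norm
  $\cO(\rho\lambda^{1/2})$. As $\|\sT\|\lesssim A^{1/2}$, all terms
  containing a normal part are
  $\cO(q_*A\rho\lambda^{1/2})=\cO(q_*Ah)$. The tangential parts
  interact through the kernel
  $k\,\bt(s)\cdot(\nabla\Phi_k(X(z)-X(z'))\times\bt(s'))$, which is
  $\cO(|z-z'|^{-1})$ because $|\bt(s)\times\bt(s')|\lesssim|s-s'|$. By
  Lemma~\ref{lmm:schur} they contribute $\cO(q_*^2A\rho^2\cL)$.

  Now let $D$ be a symmetric loop. By \eqref{eq:Pu} both fields are
  sums of a fixed number of products $\ba(s)\omega(y)$, where
  $\|\ba\|_{H^1(I)}\lesssim1$ and $\omega\in L^2(D')$ is even with
  $\|\omega\|\lesssim q_*A^{1/2}$. Let $\Theta:=[\bt,\bn,\bb]$. From
  \eqref{eq:freeze} we get
  \[
    \bigl|\nabla\Phi_k(X(z)-X(z'))J(z)J(z')
    -\nabla\Phi_0(\Theta(s)(z-z'))\bigr|
    \lesssim|z-z'|^{-1}+\rho|z-z'|^{-2} \,.
  \]
  By Lemma~\ref{lmm:schur}, up to $\cO(q_*^2A\rho^2\cL)$ we thus have
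  to estimate integrals of the form
  \[
    \int_I\int_{-\ell}^{\ell}\int_{D'}\int_{D'}
    \widetilde\ba(s)\cdot\Bigl(\nabla\Phi_0\bigl(\Theta(s)
    (\varsigma,y-y')\bigr)\times\ba(s-\varsigma)\Bigr)
    \widetilde\omega(y)\omega(y')\dd y'\dd y\dd\varsigma\dd s \,.
  \]
  Since $\|\ba(\cdot-\varsigma)-\ba\|_{L^2(I)}\lesssim|\varsigma|$,
  replacing $\ba(s-\varsigma)$ by $\ba(s)$ costs
  $\cO(q_*^2A\rho^2\cL)$, again by Lemma~\ref{lmm:schur}. The new
  integrand is absolutely integrable and odd under
  $(\varsigma,y,y')\mapsto-(\varsigma,y,y')$, so its integral
  vanishes. This proves \eqref{eq:cross} and \eqref{eq:forma}.

  For \eqref{eq:formb} let $\|U\|_{C^2}=\|V\|_{C^2}=1$. In $D$ we have
  $U-u=U_1+\cO(\rho^2)$ and $U_1=\cO(\rho)$, and likewise for $V$.
  Theorem~\ref{thm:tensor}(a) and \eqref{eq:neumann} give
  $\|(1-\cR\cK)^{-1}\cR u-\cP_u\|\lesssim q_*A^{1/2}\delta^{1/2}$.
  Since $\rho\lesssim\delta^{1/2}$, it follows that
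  $\cB(u,V-v)=\la V_1,\cP_u\ra+\cO(q_*A\rho\delta^{1/2})$. The term
  $\cB(U-u,v)$ is treated by symmetry, and
  $\cB(U-u,V-v)=\cO(q_*A\rho^2)$. For a symmetric loop
  $V_1\cdot\cP_u$ is odd in $y$. As $J=1+\cO(\rho)$ in $D$, the middle
  terms are then $\cO(q_*A\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  The middle terms in \eqref{eq:formb} are at most of order
  $q_*A\rho$, and they are present only when $\eta=h\geq\rho$. Hence
  \begin{equation}
    \label{eq:formc}
    |\cB(U,V)-\cB_0(U\circ\bp,V\circ\bp)|
    \lesssim q_*A\delta\,\|U\|_{C^2}\|V\|_{C^2} \,,
  \end{equation}
  and the theorem follows from \eqref{eq:observe}.
\end{proof}

\subsection{The lower bound}
A \emph{Herglotz field} is an integral
$\int_{S^2}U_{\bth,\ba(\bth)}\dd s(\bth)$ with a continuous tangential
density $\ba$. The following lemma allows us to test the formula with
arbitrary profiles on the center curve.

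\begin{lemma}
  \label{lmm:density}
  Let $\bp$ be of class $C^\infty$ and $u\in H^1(I)^6$. Then there are
  Herglotz fields $U^{(n)}$ such that $U^{(n)}\circ\bp\to u$ in
  $H^1(I)$ and $(\nabla U^{(n)})\circ\bp$ is bounded in $L^2(I)$.
\end{lemma}

\begin{proof}
  At a point of $K$, restrict the bilinear form $\nabla\bE$ to the
  normal plane, and let $\operatorname{sh}\bE$ be the trace-free
  symmetric part of this restriction. On $K$ the matrix $\nabla\bE$ is
  a linear function of $\operatorname{sh}\bE$, $(\bE\circ\bp)'$,
  $\curl\bE$, and $\div\bE$. For Herglotz fields the last two are
  $k\bF$ and $0$, and the same applies to $\bF$. It therefore suffices
  to show that the triples
  $(U\circ\bp,\operatorname{sh}\bE,\operatorname{sh}\bF)$ of Herglotz
  fields are dense in $H^1\times L^2\times L^2$.

  Consider a continuous linear functional that annihilates these
  triples. Applied to the triples of arbitrary smooth fields, it
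  defines a distribution $(\bP,\bQ)$ that is supported in $K$ and
  annihilates all plane waves. Let $(\bE,\bF)$ now denote the field
  \eqref{eq:radiated} radiated by $(\bP,\bQ)$. Its far field pattern
  is zero. By Rellich's lemma (see \cite{ColKre19}) and analyticity,
  it vanishes in the connected set $\R^3\setminus K$.

  We use local coordinates $(s,y)$ built from a smooth frame. A
  distribution supported in $\{y=0\}$ is locally a unique finite sum
  $\sum_\alpha c_\alpha(s)\di_y^\alpha\delta_{y=0}$ with distributions
  $c_\alpha$ (see \cite[Thm.~2.3.5]{Hor90}). If only $|\alpha|\leq n$
  occur, we say that it has order at most $n$, and we call
  $\sum_{|\alpha|=n}c_\alpha\xi^\alpha$ its symbol of order $n$. By
  \eqref{eq:coords}, $\curl$ and $\div$ raise the order by at most
  one. They act on symbols as $\bxi\times$ and $\bxi\,\cdot$, where
  $\bxi=\xi_1\bn+\xi_2\bb$. The distribution $\bP$ has order at most
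  one, with symbol $\bP_1=\Sigma\bxi$ for a trace-free symmetric map
  $\Sigma$ of the normal plane, and similarly for $\bQ$.

  Let $\bE$ and $\bF$ have order at most $n$, where $n\geq1$. The
  equations \eqref{eq:sources} and their consequence
  $\div(\bE+\bP)=0$ imply for the symbols of order $n$ that
  \[
    \bxi\times\bE_n=0 \,,\qquad \bxi\cdot(\bE_n+\bP_n)=0 \,.
  \]
  If $n\geq2$, then $\bE_n=0$, and in the same way $\bF_n=0$. Thus we
  may take $n=1$. The first equation then gives $\bE_1=c(s)\bxi$, and
  the second gives $c|\bxi|^2+\bxi\cdot\Sigma\bxi=0$. Since $\Sigma$
  is trace-free and symmetric, $c=0$ and $\Sigma=0$. Arguing likewise
  for $\bF$, we find that $\bE$, $\bF$, $\bP$, $\bQ$ all have order
  zero. Now \eqref{eq:sources} gives
  $\bxi\times\bE_0=\bxi\times\bF_0=0$ for all normal $\bxi$. Hence
  $\bE=\bF=0$ and $\bP=\bQ=0$. The $L^2$ components of the functional
  vanish because $\Sigma=0$, and its $H^1$ component vanishes on all
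  smooth functions. So the functional is zero.
\end{proof}

Let $f$ be real and smooth with $\|f\|_{L^2(I)}=1$, and let
$u_f:=(f\bt,0)$. Then $\cB_0(u_f,u_f)=q_\eps A$, and the pair
$(0,f\bt)$ gives $q_\mu A$. Moreover,
$|\cB_0(u,v)|\lesssim q_*A\|u\|_{L^2(I)}\|v\|_{L^2(I)}$. Approximating
the two pairs by fixed Herglotz fields, we see that for smooth curves
the denominator in \eqref{eq:RelDiff} always satisfies
\begin{equation}
  \label{eq:denominator}
  \sup\|\widetilde\bE^\infty\|_{L^2(S^2)}\approx q_*A \,.
\end{equation}
Consequently, for any two Herglotz fields there is a constant
$C_{U,V}$ with
\begin{equation}
  \label{eq:herglotz}
  |\cB(U,V)-\cB_0(U\circ\bp,V\circ\bp)|\leq C_{U,V}\,q_*A\,\RelDiff \,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Theorem~\ref{thm:upper} and \eqref{eq:denominator} give
  $\RelDiff\lesssim\delta$. If the lower bound were false, there would
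  be a sequence of admissible scatterers with $\delta\to0$ and
  $\RelDiff=o(\delta)$. All limits below refer to this sequence, with
  the test functions held fixed. The argument is symmetric in $\eps$
  and $\mu$, so we may assume that $q:=q_\eps$ has modulus $q_*$. Then
  $|q|\approx\lambda$ and $A\approx\rho^2$.

  \emph{Step 1.} Let $f\in C^\infty(\ol I)$ be real with
  $\|f\|_{L^2(I)}=1$, let $\bu:=f\bt$ on $D$, and let $W_\bu$ solve
  \eqref{eq:W} with $\gamma=\eps$. We put
  \[
    \cE_1(f):=A^{-1}\la\bu,\nabla W_\bu\ra \,,\qquad
    \cE_2(f):=qA^{-1}\la\sT_0\bu,\sR_\mu\sT_0\bu\ra \,,
  \]
  and we claim that, with a constant $C$ independent of $f$,
  \begin{equation}
    \label{eq:E12}
    |\cE_1(f)+\cE_2(f)|\leq C\eta+o(\delta) \,,\qquad
    |\cE_2(f)|\leq C\sigma^2 \,.
  \end{equation}
  The second bound follows from \eqref{eq:ST}. For the first we expand
  $\cB(u_f,u_f)/(qA)$ by means of \eqref{eq:neumann}. The term with
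  $n=0$ is $A^{-1}\la\bu,\bu\ra+\cE_1(f)$. Here
  $A^{-1}\la\bu,\bu\ra$ equals $1$ for a symmetric loop and
  $1+\cO(\rho)$ for an open tube. The term with $n=1$ contains only
  $\sS$ and is $\cO(\lambda\rho^2\cL)$. Both constants are independent
  of $f$. The term with $n=2$ is
  $(qA)^{-1}\la\sT\sR_\eps\bu,\sR_\mu\sT\sR_\eps\bu\ra+\cO(\delta^2)$.
  Since $\bP^\eps_\bu=q\bu$, Theorem~\ref{thm:tensor}(a) and
  \eqref{eq:ST} show that it equals $\cE_2(f)+o(\delta)$. The other
  terms sum to $\cO(\delta^{3/2})$. Thus
  \begin{equation}
    \label{eq:expansion}
    (\cB-\cB_0)(u_f,u_f)/(qA)=\cE_1(f)+\cE_2(f)+\cO(\eta)+o(\delta) \,.
  \end{equation}

  Given $0<\beta<1$, Lemma~\ref{lmm:density} provides a Herglotz field
  $U=(\bE,\bF)$ such that $u:=U\circ\bp$ satisfies
  $\|u-u_f\|_{H^1(I)}\leq\beta$ and
  $\|(\nabla U)\circ\bp\|_{L^2(I)}\leq C_f$. Here $C_f$ denotes
  constants that may depend on $f$ but not on $\beta$. By
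  \eqref{eq:forma}, replacing $u_f$ by $u$ changes the left hand side
  of \eqref{eq:expansion} by at most $C_f\beta\delta$. Next we replace
  $\cB(u,u)$ by $\cB(U,U)$ using \eqref{eq:formb}. The remainder there
  is $o(|q|A\delta)$, because $\rho^2\cL\lesssim\delta$ and
  $\cL\to\infty$. For an open tube we also have to bound
  $\la U_1,\cP_u\ra$. Up to an error of at most $C_f\beta|q|A\rho$, it
  equals
  \[
    \la U_1,\cP_{u_f}\ra
    =q\int_Df\,\bt\cdot(y_1\di_\bn\bE+y_2\di_\bb\bE)(\bp)\dd\bx \,.
  \]
  For $\ba\in\{\bn,\bb\}$ the equation $\curl\bE=k\bF$ gives
  $\bt\cdot\di_\ba\bE=\ba\cdot(\bE\circ\bp)'+k(\ba\times\bt)\cdot\bF$
  on $K$. In $L^2(I)$ this is $f\,\ba\cdot\bt'+\cO(\beta)$. Hence
  $|\la U_1,\cP_{u_f}\ra|\leq C|q|A\rho\leq C|q|A\eta$ with $C$
  independent of $f$. Finally, \eqref{eq:herglotz} and our assumption
  give $\cB(U,U)-\cB_0(u,u)=o(|q|A\delta)$. Altogether,
  $|\cE_1(f)+\cE_2(f)|\leq C\eta+C_f\beta\delta+o(\delta)$. As $\beta$
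  is arbitrary, \eqref{eq:E12} follows.

  \emph{Step 2.} We show that $\delta\lesssim\eta$ for all but
  finitely many members of the sequence. In this step $f$ is one fixed
  function in $C_c^\infty(I)$. Suppose that $q_\mu\neq0$, and let
  $\bg:=\sT_0\bu$ and $\bQ:=\sR_\mu\bg$. The field $\bg$ is real, and
  $\bg=\bQ/q_\mu+\Pi\bQ$ in $D$. Pairing this identity with $\ol\bQ$
  and using \eqref{eq:coerciveP} gives
  $|\la\bg,\sR_\mu\bg\ra|\gtrsim\|\bQ\|^2/|q_\mu|$. Let $0\leq\psi\leq1$
  be a bump function on the disk of radius $c_1\rho$ in $D'$, with
  $|\nabla'\psi|\lesssim1/\rho$ and $\int\psi\dd y\approx\rho^2$. The
  field $\bZ:=\curl(\psi\bu)$ is supported in $D$ and divergence free,
  and $\|\bZ\|\lesssim1$. Therefore
  \[
    \frac{\|\bQ\|}{|q_\mu|}\gtrsim|\la\bg,\bZ\ra|
    =k\,|\la\bu-\Pi\bu,\psi\bu\ra|\gtrsim\rho^2 \,.
  \]
  In the last step we used $\la\bu,\psi\bu\ra\approx\rho^2$,
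  $\|\psi\bu\|\lesssim\rho$, and $\|\Pi\bu\|\lesssim\rho^2\cL^{1/2}$,
  which is \eqref{eq:tangential}. We conclude that
  $|\cE_2(f)|\gtrsim|q_\eps q_\mu|\rho^2$, and this is trivially true
  for $q_\mu=0$ as well. On the other hand $|\cE_1(f)|\lesssim\eta$ by
  Theorem~\ref{thm:tensor}(b). Now \eqref{eq:scales} and
  \eqref{eq:E12} give $\sigma^2\lesssim\eta+o(\delta)$, and hence
  $\delta\lesssim\eta$. Inserting this into \eqref{eq:E12}, we obtain
  a constant $C$ such that
  \begin{equation}
    \label{eq:limsup}
    \limsup|\cE_1(f)|/\eta\leq C
    \qquad\text{for every $f$ as in Step 1}.
  \end{equation}

  \emph{Step 3.} Since $\bu$ is real, testing \eqref{eq:W} with
  $\ol{W_\bu}$ gives
  $|q||\la\bu,\nabla W_\bu\ra|\gtrsim\|\nabla W_\bu\|_\eps^2$. Using
  \eqref{eq:W} once more, we find that
  \begin{equation}
    \label{eq:variational}
    |\cE_1(f)|\gtrsim\frac{|q|}{A}\,
    \frac{|\la\bu,\nabla\varphi\ra|^2}{\|\nabla\varphi\|_\eps^2}
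    \qquad\text{for all }\varphi\in\dot H^1\setminus\{0\} \,.
  \end{equation}
  Let $\vartheta_a$ be the logarithmic cut-off function from
  \eqref{eq:theta}. For an open tube we choose
  $\varphi:=(1-|s-\ell|/h)_+\,\vartheta_{2h}(|y|)$. Since
  $\log(2h/\rho)\approx\log\lambda$, we obtain from \eqref{eq:coords}
  and \eqref{eq:thetaest} that
  \[
    \la\bu,\nabla\varphi\ra=A\bigl(f(\ell)+o(1)\bigr) \,,\qquad
    \|\nabla\varphi\|_\eps^2
    \lesssim\frac{\lambda\rho^2}{h}+\frac{h}{\log\lambda}
    =\frac{2h}{\log\lambda} \,.
  \]
  Thus $\liminf|\cE_1(f)|/\eta\gtrsim f(\ell)^2$. For a symmetric loop
  and nonconstant $f$ we choose $\varphi:=f'(s)\vartheta_r(|y|)$. Then
  \[
    \la\bu,\nabla\varphi\ra=-A\|f'\|^2 \,,\qquad
    \|\nabla\varphi\|_\eps^2
    \leq\frac{C\|f'\|^2}{\cL}+C_f\bigl(\cL^{-2}+\lambda\rho^2\bigr)
    =\frac{C\|f'\|^2+o(1)}{\cL} \,,
  \]
  and thus $\liminf|\cE_1(f)|/\eta\gtrsim\|f'\|^2$. The constants in
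  both lower bounds are independent of $f$. Neither $f(\ell)$ nor
  $\|f'\|$ is bounded under the constraint $\|f\|_{L^2(I)}=1$, and so
  we have a contradiction to \eqref{eq:limsup}.
\end{proof}

\begin{remark}
  The lower bound is not caused by exceptional incident waves. Take a
  sequence of scatterers as in Theorem~\ref{thm:lower} with
  $\delta\to0$. By \eqref{eq:formc} the forms
  $(\cB-\cB_0)/(q_*A\delta)$ are uniformly bounded on the separable
  space $C^2(\ol{B_R(0)})^6$. A subsequence therefore converges,
  uniformly on compact sets, to a bounded bilinear form. On plane
  waves the limit is real analytic in the directions and
  polarizations, and by Theorem~\ref{thm:lower} it is not identically
  zero. Hence for almost every incident plane wave the far field error
  fails to be $o(q_*A\delta)$.\hfill$\lozenge$
\end{remark}

\section{Thin tubular scattering objects with very large contrast}
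\label{sec:large}
We now let the permittivity be so large that $\eta$ is no longer
small. Large permeabilities are covered by exchanging the roles of
$\bE$ and $\bF$. We put $\Lambda:=q_\eps A\cL$ and consider the regime
\begin{equation}
  \label{eq:regime}
  A\geq c_1\rho^2 \,,\qquad |\Lambda|\geq c_1 \,,\qquad
  \sigma \text{ sufficiently small}.
\end{equation}
Let $\cH:=H^2(I)\cap H^1_0(I)$ for open tubes and $\cH:=H^2(I)$ for
closed tubes, and define
\[
  \cA G:=-G''-k^2G+\Lambda^{-1}G \,,\qquad G\in\cH \,.
\]
The eigenvalues of $-\di_s^2$ on $\cH$ are $(n\pi/(2\ell))^2$,
$n\geq1$, and $(n\pi/\ell)^2$, $n\geq0$, respectively.

\begin{theorem}
  \label{thm:wire}
  Assume \eqref{eq:regime}, and suppose that $k^2-\Lambda^{-1}$ has
  distance at least $c_1$ from these eigenvalues. Then the scattering
  problem is uniquely solvable. If $Y\in\cH$ solves
  $\cA Y=\bt\cdot\bE^i(\bp)$, then for $|\bx|\geq R$,
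  \[
    \bE^s(\bx)=\frac{k^2}{\cL}\int_I\G(\bx,\bp(s))\,\bt(s)\,Y(s)\dd s
    +\cO\Bigl(\frac{|\mu_r|}{\cL^2|\bx|}\|\bE^i\|_{L^2(B_R(0))}\Bigr) \,.
  \]
\end{theorem}

The relative size of the remainder is $\nu^2:=|\mu_r|/\cL$. It is
small, because \eqref{eq:regime} implies
$1/\cL\lesssim|q_\eps|\rho^2$ and hence $\nu\lesssim\sigma$. Our last
theorem identifies the range of validity of \eqref{eq:leading}. It
needs no assumption on resonances.

\begin{theorem}
  \label{thm:iff}
  Let $\bp$ be of class $C^\infty$. Consider a sequence of scatterers
  with $A\geq c_1\rho^2$, $q_*>0$, and $\sigma\to0$. Then the
  following statements are equivalent.
  \begin{enumerate}
  \item[(a)] The scattering problem is eventually uniquely solvable,
    and $\RelDiff\to0$.
  \item[(b)] $\lambda\rho^2|\log\rho|\to0$.
  \end{enumerate}
\end{theorem}

To prepare the proofs, we assume \eqref{eq:regime} and write
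$q:=q_\eps$. Since $\rho\lesssim\sigma$ and $|\mu_r|\lesssim\cL$, the
operator $\sR':=(1-\sR_\mu\sS)^{-1}\sR_\mu$ exists, and
$\|\sR'\|\lesssim|\mu_r|$. We eliminate $\bQ=\sR'(\bF^i+\sT\bP)$ from
\eqref{eq:LS}. This leaves the equation $\fa(\bP,\cdot)=\fb$ on
$L^2(D)^3$, where
\[
  \fa(\bP,\widetilde\bP)
  :=\la(q^{-1}+\Pi-\sS-\sT\sR'\sT)\bP,\widetilde\bP\ra \,,\qquad
  \fb(\widetilde\bP):=\la\bE^i+\sT\sR'\bF^i,\widetilde\bP\ra \,.
\]
The form $\fa$ is symmetric. We define the \emph{flux} of
$\bP\in L^2(D)^3$ and a norm by
\[
  j_\bP(s):=\int_{D'}\bt(s)\cdot\bP(s,y)\dd y \,,\qquad
  \|\bP\|_*^2:=|q|^{-1}\|\bP\|^2+\|\Pi\bP\|^2+\cL\|j_\bP\|^2 \,,
\]
and we note that
\begin{equation}
  \label{eq:star}
  |\mu_r|^{1/2}\rho\|\bP\|\lesssim\sigma\|\bP\|_* \,.
\end{equation}
For $G\in\cH$ let $\bZ_G:=G\,\di_sX/(AJ)$ on $D$. Its flux is $G$, and
\begin{equation}
  \label{eq:divZ}
  \la\bZ_G,\nabla\varphi\ra=-\frac1A\int_{I\times D'}G'\varphi\dd z
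  \qquad\text{for }\varphi\in\dot H^1 \,.
\end{equation}

\begin{lemma}
  \label{lmm:wire}
  Assume \eqref{eq:regime}. Let $\bP\in L^2(D)^3$, and let
  $\bg\in C^1(\Omega)^3$ and $G,H\in\cH$ have norm at most one. Then
  $\|\bZ_G\|_*\lesssim\cL^{1/2}$ and
  \begin{subequations}
    \begin{align}
      \Bigl|\la\bP,\bg\ra-\int_Ij_\bP\,\bt\cdot\bg(\bp)\dd s\Bigr|
      &\lesssim\rho\|\bP\|_* \,,\label{eq:F1}\\
      \|\bP\|_*^2&\lesssim|\fa(\bP,\ol\bP)|+\cL\|j_\bP\|^2 \,,
      \label{eq:F2}\\
      \Bigl|\fa(\bP,\bZ_G)-\cL\int_Ij_\bP\,\cA G\dd s\Bigr|
      &\lesssim|\mu_r|^{1/2}\|\bP\|_* \,,\label{eq:F3}\\
      \Bigl|\fa(\bZ_H,\bZ_G)-\cL\int_IH\cA G\dd s\Bigr|
      &\lesssim|\mu_r| \,.\label{eq:F4}
    \end{align}
  \end{subequations}
\end{lemma}

\begin{proof}
  Let $\Omega_\rho:=X(I_*\times B'_\rho)$. For any
  $\bg\in H^1(\Omega_\rho)^3$ we denote by $\bg^0(s)$ its mean over
  $B'_\rho$. With the norms of $\bg$ taken over $\Omega_\rho$, we have
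  \[
    \|\bg-\bg^0\|\lesssim\rho\|\nabla\bg\| \,,\qquad
    \rho\|\bg^0\|_{L^2(I_*)}\lesssim\|\bg\| \,,\qquad
    \rho\|\di_s\bg^0\|_{L^2(I_*)}\lesssim\|\nabla\bg\| \,.
  \]
  Let $\varphi$ be $(y_1\bn+y_2\bb)\cdot\bg^0$ times a standard
  cut-off function that equals one on $I\times B'_\rho$ and is
  supported in $I_*\times B'_{2\rho}$. Then
  $\|\nabla\varphi\|\lesssim\|\bg\|+\rho\|\nabla\bg\|$, and in $D$ we
  have
  $\bg^0=(\bt\cdot\bg^0)\bt+\nabla\varphi
  +\cO(\rho|\bg^0|+\rho|\di_s\bg^0|)$.
  Define $\bP^0:=j_\bP\bt/(\pi\rho^2J)$ on $X(I\times B'_\rho)$, so
  that $\la\bP^0,\bg\ra=\int_Ij_\bP\,\bt\cdot\bg^0\dd s$. Since
  $\la\bP,\nabla\varphi\ra=\la\Pi\bP,\nabla\varphi\ra$ and
  $J=1+\cO(\rho)$ in $D$, we obtain
  \begin{equation}
    \label{eq:average}
    |\la\bP-\bP^0,\bg\ra|
    \lesssim\rho\|\bP\|\|\bg\|_{H^1(\Omega_\rho)}
    +\|\Pi\bP\|\|\bg\|_{L^2(\Omega_\rho)} \,.
  \end{equation}
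  If $\|\bg\|_{C^1}\leq1$, then $\bg^0=\bg(\bp)+\cO(\rho)$, and
  \eqref{eq:F1} follows from \eqref{eq:average} and \eqref{eq:star}.

  Next we write
  \[
    \la\sS\bP,\ol\bP\ra=\la\sS\bP^0,\ol{\bP^0}\ra
    +\la\sS\bP,\ol{\bP-\bP^0}\ra+\la\sS\ol{\bP^0},\bP-\bP^0\ra \,.
  \]
  Using $\|\bP^0\|\lesssim\|j_\bP\|/\rho\lesssim\|\bP\|$,
  \eqref{eq:average}, and \eqref{eq:Sgrad}, we get
  \[
    |\la\sS\bP,\ol\bP\ra|
    \lesssim\cL\|j_\bP\|^2
    +\rho\|\bP\|\bigl(\rho\|\bP\|+\rho\cL\|\Pi\bP\|\bigr)
    \lesssim\cL\|j_\bP\|^2+\sigma\|\bP\|_*^2 \,.
  \]
  Also $|\la\sT\sR'\sT\bP,\ol\bP\ra|\lesssim\sigma^2\|\bP\|_*^2$.
  Together with \eqref{eq:coerciveP} this gives \eqref{eq:F2} for
  small $\sigma$.

  We have $\bZ_G=A^{-1}(G\bt+\cO(\rho))$, and so
  $\|\bZ_G\|\lesssim1/\rho$. Lemma~\ref{lmm:log} and
  \eqref{eq:Skernel} show that
  $\|\sS\bZ_G-k^2\cL G\bt\|_{L^2(D)}\lesssim\rho$. Moreover,
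  $\la\bP,G\bt\ra=\int_Ij_\bP G\dd s+\cO(\rho^2\|\bP\|)$ and
  $1/|q|\lesssim\rho^2\cL\lesssim\rho$. It follows that
  \begin{equation}
    \label{eq:regular}
    \fa(\bP,\bZ_G)-\la\Pi\bP,\bZ_G\ra
    =\cL(\Lambda^{-1}-k^2)\int_Ij_\bP G\dd s
    +\cO\bigl(|\mu_r|\rho\|\bP\|\bigr) \,.
  \end{equation}
  By \eqref{eq:divZ} and Lemma~\ref{lmm:log},
  \[
    \la\Pi\bZ_H,\bZ_G\ra
    =\frac1{A^2}\iint_{(I\times D')^2}
    \Phi_0(X(z)-X(z'))H'(s')G'(s)\dd z'\dd z
    =\cL\int_IH'G'\dd s+\cO(1) \,.
  \]
  This proves \eqref{eq:F4}. Taking $H=\ol G$ and using
  $1/(|q|\rho^2)\lesssim\cL$, it also gives
  $\|\bZ_G\|_*\lesssim\cL^{1/2}$.

  In view of \eqref{eq:regular} and \eqref{eq:star}, the estimate
  \eqref{eq:F3} reduces to
  \begin{equation}
    \label{eq:capacity}
    \la\Pi\bP,\bZ_G\ra=-\cL\int_Ij_\bP G''\dd s+\cO(\|\bP\|_*) \,.
  \end{equation}
  Write $\Pi\bP=-\nabla W$ with $W\in\dot H^1$. Let $W_{D'}(s)$,
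  $W_\rho(s)$, and $W_r(s)$ be the means of $W(s,\cdot)$ over $D'$,
  $\di B'_\rho$, and $\di B'_r$. By \eqref{eq:divZ} the left hand side
  of \eqref{eq:capacity} is $\int_IG'W_{D'}\dd s$. Poincar\'e's
  inequality on $B'_\rho$ and $A\geq c_1\rho^2$ give
  $\|W_{D'}-W_\rho\|_{L^2(I)}\lesssim\|\nabla W\|$, while the trace
  theorem and Sobolev's inequality give
  $\|W_r\|_{L^2(I)}\lesssim\|\nabla W\|$. We use the test function
  \[
    \varphi(s,y):=G'(\hat s)\,\vartheta_r\bigl(|(s-\hat s,y)|\bigr) \,,
  \]
  where $\hat s$ is the point of $\ol I$ closest to $s$. On the one
  hand,
  $\la\nabla W,\nabla\varphi\ra=-\la\bP,\nabla\varphi\ra
  =-\int_Ij_\bP G''\dd s$. On the other hand, the tangential component
  of $\nabla\varphi$ and the field $(J-1)\nabla'\varphi$ have norm
  $\cO(1/\cL)$ in $L^2(\cC)$. Beyond the ends of the tube
  $|\nabla\varphi|\lesssim(\cL|(s-\hat s,y)|)^{-1}$, which has norm
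  $\cO(1/\cL)$ as well. Integrating the remaining term in polar
  coordinates yields
  \[
    \la\nabla W,\nabla\varphi\ra
    =\frac{2\pi}{\log(r/\rho)}\int_IG'(W_\rho-W_r)\dd s
    +\cO\bigl(\|\nabla W\|/\cL\bigr) \,.
  \]
  Since $\log(r/\rho)/(2\pi)=\cL+\cO(1)$, we arrive at
  \eqref{eq:capacity}.
\end{proof}

Let $\|\bE^i\|_{L^2(B_R(0))}\leq1$ and $e:=\bt\cdot\bE^i(\bp)$. From
\eqref{eq:F1}, \eqref{eq:ST}, and \eqref{eq:star} we obtain that
\begin{equation}
  \label{eq:rhs}
  \fb(\widetilde\bP)=\int_Ij_{\widetilde\bP}\,e\dd s
  +\cO\bigl(|\mu_r|^{1/2}\rho\|\widetilde\bP\|_*\bigr) \,.
\end{equation}
A solution $(\bP,\bQ)$ of \eqref{eq:LS} satisfies
$\|\bQ\|\lesssim|\mu_r|\rho(1+\|\bP\|)
\lesssim\rho\cL+\cL^{1/2}\|\bP\|_*$. For $V=(\bs V_1,\bs V_2)$ with
$\|V\|_{C^1}\leq1$ we therefore have
\begin{equation}
  \label{eq:output}
  \la(\bP,\bQ),V\ra=\int_Ij_\bP\,\bt\cdot\bs V_1(\bp)\dd s
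  +\cO\bigl(\rho^2\cL+\rho\cL^{1/2}\|\bP\|_*\bigr) \,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wire}]
  By assumption $\cA^{-1}:L^2(I)\to\cH$ is uniformly bounded. We first
  prove a stability estimate. Suppose that
  $|\fa(\bP,\widetilde\bP)|\leq\beta\|\widetilde\bP\|_*$ for all
  $\widetilde\bP$. Choosing $G$ proportional to $\cA^{-1}\ol{j_\bP}$
  in \eqref{eq:F3} gives
  $\cL^{1/2}\|j_\bP\|\lesssim\beta+\nu\|\bP\|_*$. Since $\nu$ is
  small, \eqref{eq:F2} then yields $\|\bP\|_*\lesssim\beta$. In
  particular the scattering problem has at most one solution, and
  hence exactly one.

  Let $\bP$ belong to this solution, and put
  $\bP_1:=\bP-\bZ_Y/\cL$. By \eqref{eq:rhs} and \eqref{eq:F3},
  $|\fa(\bP_1,\widetilde\bP)|
  \lesssim|\mu_r|^{1/2}\cL^{-1}\|\widetilde\bP\|_*$. The stability
  estimate gives $\|\bP_1\|_*\lesssim|\mu_r|^{1/2}/\cL$, and thus
  $\|\bP\|_*\lesssim\cL^{-1/2}$. For $\|G\|_{H^2(I)}\leq1$ we get from
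  \eqref{eq:rhs} and \eqref{eq:F4} that
  \[
    \fa(\bP_1,\bZ_G)=\int_I(Ge-Y\cA G)\dd s+\cO(|\mu_r|/\cL)
    =\cO(|\mu_r|/\cL) \,.
  \]
  Now \eqref{eq:F3}, applied to $\bP_1$, shows that
  $\int_Ij_{\bP_1}\cA G\dd s=\cO(|\mu_r|/\cL^2)$ for all such $G$.
  Hence $\|j_\bP-Y/\cL\|\lesssim|\mu_r|/\cL^2$. We insert this into
  \eqref{eq:output} and use \eqref{eq:observe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
  If (b) holds, then eventually $\lambda\leq\rho^{-2}$, and so
  $h^2\leq2\lambda\rho^2|\log\rho|\to0$. Thus $\delta\to0$, and (a)
  follows from Theorem~\ref{thm:upper} and \eqref{eq:denominator}.

  Suppose that (a) holds and (b) fails. Note that
  $\rho\lesssim\sigma\to0$. After passing to a subsequence, decreasing
  $c_1$, and possibly exchanging $\eps$ and $\mu$, we may assume
  \eqref{eq:regime} and $\Lambda^{-1}\to\alpha\in\C$. Then
  $q_\mu/q\to0$, and $m^\eps\to0$ by \eqref{eq:cellc}. Let $U^i$ be a
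  fixed Herglotz field. For the $n$-th scatterer we put
  $f_n:=j_\bP/(qA)=\cL j_\bP/\Lambda$ and $M_n:=1+\|f_n\|$. From
  \eqref{eq:F2} and \eqref{eq:rhs} we obtain
  \[
    \|\bP\|_*\lesssim\cL^{-1/2}+\cL^{1/2}\|j_\bP\|
    \lesssim\cL^{-1/2}|\Lambda|M_n \,.
  \]
  Since $\nu\to0$, \eqref{eq:F3} and \eqref{eq:rhs} give, uniformly in
  $G\in\cH$,
  \begin{equation}
    \label{eq:ode}
    \int_If_n\,\cA G\dd s=\Lambda^{-1}\int_Ie\,G\dd s
    +o(M_n)\|G\|_{H^2(I)} \,.
  \end{equation}
  Thus $f_n/M_n$ is, up to $o(1)$ in $L^2(I)$, the image of a bounded
  sequence under the compact operator $(1-\di_s^2)^{-1}$. In
  particular it is precompact in $L^2(I)$.

  For every Herglotz field $V=(\bs V_1,\bs V_2)$ we have
  $\cB_0(U^i\circ\bp,V\circ\bp)/(qA)\to
  \int_Ie\,\bt\cdot\bs V_1(\bp)\dd s$. Hence (a), \eqref{eq:herglotz},
  and \eqref{eq:output} imply that
  \[
    \int_I(f_n-e)\,\bt\cdot\bs V_1(\bp)\dd s=o(M_n) \,.
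  \]
  The functions $\bt\cdot\bs V_1(\bp)$ are dense in $L^2(I)$ by
  Lemma~\ref{lmm:density}. The precompact sequence $(f_n-e)/M_n$
  therefore tends to zero weakly, and hence in norm. This forces $M_n$
  to be bounded and $f_n\to e$. In the limit of \eqref{eq:ode} the
  terms containing $\alpha$ cancel, and we get
  $\int_Ie\,(G''+k^2G)\dd s=0$. Since $U^i$ was an arbitrary Herglotz
  field, Lemma~\ref{lmm:density} shows that $G''+k^2G=0$ for every
  $G\in\cH$, which is absurd.
\end{proof}

\section*{Conclusions}
For a fixed material, the asymptotic representation formula for thin
tubular scatterers has a relative error of order $\rho$ if the tube has
ends, and of order $\rho^2|\log\rho|$ if it is a symmetric loop. We
have proved these rates together with their exact dependence on large
contrasts. Among tubes that are thin compared with the interior wave
length and whose cross-sections do not degenerate, the formula breaks
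down exactly when the contrast reaches the order
$(\rho^2|\log\rho|)^{-1}$. From there on, and away from the resonances
of the wire, the scattered field is still a line integral, but its
density solves a boundary value problem on the center curve.

We have not proved a lower bound for closed tubes with nonsymmetric
cross-sections or for vanishing contrast. The constants are not
uniform as $\eps_r$ or $\mu_r$ approaches $(-\infty,0]$ in the sense
of \eqref{eq:sector}, where plasmonic resonances of the cross-section
can occur.

\appendix
\section*{Appendix}
\section{Local coordinates}
\label{app:coords}
Let $\Theta=[\bt,\bn,\bb]$. For closed tubes we represent $s-s'$ in
$[-\ell,\ell]$. The Lipschitz continuity of the frame gives
\begin{equation}
  \label{eq:freeze}
  X(z)-X(z')=\Theta(s)(z-z')+\cO\bigl(|s-s'|(|s-s'|+|y'|)\bigr) \,.
\end{equation}
Hence $|X(z)-X(z')|\approx|z-z'|$ if $|s-s'|$ and $r$ are smaller than
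some constant. For the other values of $|s-s'|$ the distance
$|\bp(s)-\bp(s')|$ is bounded from below, because $\bp$ is injective
on a compact set. So $X$ is bi-Lipschitz for small $r$. We also take
$r<\ell$, and $r<\ell_*-\ell$ for open tubes.

Put $\kappa:=(\bt'\cdot\bn,\bt'\cdot\bb)^\top$ and
$\tau:=\bn'\cdot\bb$. Then $\bn'=-\kappa_1\bt+\tau\bb$ and
$\bb'=-\kappa_2\bt-\tau\bn$ almost everywhere, and therefore
\[
  \di_sX=(1-\kappa\cdot y)\bt+\tau(y_1\bb-y_2\bn) \,,\qquad
  \di_1X=\bn \,,\qquad \di_2X=\bb \,.
\]
The chain rule now gives \eqref{eq:coords}.

\section{Some estimates}
\label{app:est}

\begin{lemma}
  \label{lmm:schur}
  Let $I'\subseteq I_*$ be an interval or $I_*$ itself, and let
  $E\subseteq B'_\rho$ be measurable. An integral operator on
  $L^2(I'\times E)$ has norm $\cO(\rho^2\log(2+|I'|/\rho))$ if its
  kernel is $\cO(|z-z'|^{-1})$, and norm $\cO(|E|^{1/2})$ if its
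  kernel is $\cO(|z-z'|^{-2})$. Moreover,
  \begin{equation}
    \label{eq:trace}
    \|\varphi\|_{L^2(I'\times B'_\rho)}^2
    \lesssim\rho^2\log(2+|I'|/\rho)\,\|\nabla\varphi\|^2
    \qquad\text{for }\varphi\in\dot H^1 \,.
  \end{equation}
\end{lemma}

\begin{proof}
  The integrals of the two kernels over $s'\in I'$ are
  $\cO(\log(2+|I'|/|y-y'|))$ and $\cO(|y-y'|^{-1})$. Integrating over
  $y'\in E$ and applying Schur's test gives the operator bounds. If
  $g\in L^2$ is supported in $X(I'\times B'_\rho)$, then
  $|\int g\varphi\dd\bx|^2\leq\|\nabla\varphi\|^2
  \int\ol g\,(\Phi_0*g)\dd\bx$. The first operator bound and duality
  yield \eqref{eq:trace}.
\end{proof}

The power series of $e^{\rmi k|\bx|}$ shows that $\sS$ is the
convolution with
\begin{equation}
  \label{eq:Skernel}
  k^2\Phi_k\I_3+\nabla^2(\Phi_k-\Phi_0)
  =\frac{k^2}{8\pi|\bx|}\bigl(\I_3+\xhat\xhat^\top\bigr)+\cO(1) \,,
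\end{equation}
and that the gradient of this kernel is $\cO(|\bx|^{-2})$ on bounded
sets. The kernel of $\sT$ is $\cO(|\bx|^{-2})$, and that of
$\sT-\sT_0$ is bounded. Lemma~\ref{lmm:schur} thus gives \eqref{eq:ST}
and, for $\bP\in L^2(\Omega_\rho)^3$ with
$\Omega_\rho=X(I_*\times B'_\rho)$,
\begin{equation}
  \label{eq:Sgrad}
  \|\sS\bP\|_{L^2(\Omega_\rho)}\lesssim\rho^2\cL\|\bP\| \,,\qquad
  \|\sS\bP\|_{H^1(\Omega_\rho)}\lesssim\rho\|\bP\| \,.
\end{equation}

\begin{lemma}
  \label{lmm:log}
  Let $A\geq c_1\rho^2$. Let $\Psi$ be a fixed scalar or matrix-valued
  function that is smooth on $\R^3\setminus\{0\}$, even, and
  homogeneous of degree $-1$. If $\|H\|_{C^{0,1/2}(I)}\leq1$, then for
  $z=(s,y)\in I\times B'_\rho$,
  \[
    \frac1A\int_{I\times D'}\Psi(X(z)-X(z'))H(s')\dd z'
    =4\pi\cL\,\Psi(\bt(s))H(s)+\cO\bigl(1+|\log d(s)|\bigr) \,.
  \]
\end{lemma}

\begin{proof}
  The region $|s-s'|\leq\rho$ contributes $\cO(\rho^2/A)=\cO(1)$. For
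  $|s-s'|>\rho$ the vectors $X(z)-X(z')$ and $(s-s')\bt(s)$ have
  length comparable to $|s-s'|$, and by \eqref{eq:freeze} they differ
  by $\cO(|s-s'|^2+\rho)$. There the integrand is
  \[
    \frac{\Psi(\bt(s))H(s)}{|s-s'|}
    +\cO\bigl(|s-s'|^{-1/2}+\rho|s-s'|^{-2}\bigr) \,.
  \]
  The error term has a bounded integral over $s'$, and the integral of
  $|s-s'|^{-1}$ is $2|\log\rho|+\cO(1+|\log d(s)|)$.
\end{proof}

Finally, for $\rho<a\leq r$ we define the logarithmic cut-off function
\begin{equation}
  \label{eq:theta}
  \vartheta_a(t):=\min\Bigl\{1,\frac{(\log(a/t))_+}{\log(a/\rho)}\Bigr\}
  \,,\qquad t>0 \,.
\end{equation}
It equals one for $t\leq\rho$ and vanishes for $t\geq a$. Integration
in polar coordinates gives
\begin{equation}
  \label{eq:thetaest}
  \int_{\R^2}|\nabla'\vartheta_a(|y|)|^2\dd y=\frac{2\pi}{\log(a/\rho)}
  \,,\qquad
  \int_{\R^2}\vartheta_a(|y|)^2\dd y\lesssim\frac{a^2}{\log^2(a/\rho)} \,.
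\end{equation}

\end{document}
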